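\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\BND}{BND}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{A short proof of the bottleneck degree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two points of a smooth variety form a bottleneck when the line through
them is normal to the variety at both. Di Rocco, Eklund and Weinstein
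proved that the bottleneck degree, which counts such pairs, can be
expressed in polar classes. We give a short proof of their theorem,
based on the fact that the tautological bundle of the Grassmannian
splits along the family of normal lines. The proof yields a closed
formula in place of their algorithm. This formula does not involve the
dimension of the ambient space, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about counting the lines that meet an algebraic variety
orthogonally at two points. The question comes from the geometry of
data, and Di Rocco, Eklund and Weinstein \cite{DEW} answered it by means
of intersection theory. Our aim is to show that their answer follows
from a brief computation with two line bundles.

\subsection{Bottlenecks}
Let $X\subset\CC^n$ be a smooth variety, and define orthogonality by the
bilinear form $\sum x_iy_i$. An ordered pair $(x,y)$ of different points
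of $X$ is a \emph{bottleneck} if $x-y$ is orthogonal to the tangent
spaces at $x$ and at $y$.

\begin{ex}
Take the quadric $\sum a_ix_i^2=1$, with the $a_i$ distinct and nonzero.
Its normal direction at $x$ is $Ax$, where
$A=\operatorname{diag}(a_1,\dots,a_n)$. At a bottleneck the vectors
$x-y$, $Ax$ and $Ay$ are parallel, so $y=-x$ and $x$ is an eigenvector
of $A$. This gives $2n$ bottlenecks, two on each coordinate axis.
\end{ex}

\subsection{Motivation}
The reach of a compact submanifold of $\RR^n$ is determined by its
curvature and its narrowest bottleneck \cite{A19}. Bottlenecks also
enter bounds on how densely a variety must be sampled to recover its
homology \cite{DEG}. They can be found by homotopy continuation
\cite{E18}, and the number of complex bottlenecks measures the size of
that computation.

\subsection{Polar geometry}
Let now $X\subset\PP^n$ be smooth of dimension $m<n$, with hyperplane
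class $h$. For $0\le j\le m$, fix a general linear space of dimension
$n-m-2+j$. The points of $X$ whose projective tangent space meets it in
dimension at least $j-1$ form a polar locus, and the class of this locus
is the \emph{polar class} $p_j$, of codimension $j$.

Polar classes govern several counts of normal lines. For $X$ in general
position, the number of normal lines through a general point is
$\sum_j\deg p_j$. This is the Euclidean distance degree; see
\cite[Theorem 5.4]{DHOST} and \cite[\S2]{AH}. Piene \cite{P15} obtains
it from the Segre class of the Euclidean normal bundle, a bundle that
goes back to Catanese and Trifogli \cite{CT}. Josse and P\`ene \cite{JP}
compute the class in the Grassmannian of the family of normal lines to a
surface in three-space. In \cite{DEW}, the \emph{bottleneck degree}
$\BND(X)$ is defined as the degree of the double point class of the map
$f$ that parametrizes the normal lines of $X$. The main theorem there,
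\cite[Theorem 2.10]{DEW}, expresses it in polar classes.

\subsection{Results}
We prove all the assertions of that theorem, under the same hypotheses,
as Theorem~\ref{thm:main}. A normal line comes with two distinguished
points, its foot on $X$ and its normal direction. Hence the pull-back
under $f$ of the tautological bundle of the Grassmannian is a sum of two
line bundles. Schubert classes and the tangent bundle of the
Grassmannian are both built from the tautological bundle, so their
pull-backs can be written down at once. One push-forward rule then
evaluates every intersection number in the theorem.

The only earlier proof we know is the one in \cite{DEW}. It finds the
class of the conormal variety by a geometric argument with polar loci.
It pulls back Schubert classes by blowing up the diagonal of
$\PP^n\times\PP^n$ and applying a theorem of Johnson \cite{J78}. It then
expands the Chern class of the Grassmannian in Schubert classes, divides
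by the projective bundle relation, and converts Chern classes of $X$ to
polar classes. None of these steps is needed here. What we keep from
\cite{DEW} is the set-up through the double point formula, and the use
of Schubert duality to obtain a sum of squares.

Our computation is explicit, and a little more work gives a closed
formula (Theorem~\ref{thm:closed}). Put
\begin{equation}\label{eq:pq}
p=\sum_{j=0}^m p_j,\qquad \bar p=\sum_{j=0}^m(-1)^jp_j,\qquad
q_j=\sum_{i=0}^j p_ih^{j-i},\qquad q=\sum_{j=0}^m q_j .
\end{equation}
If $X$ is in general position, then
\[
\BND(X)=\sum_{j=0}^m(\deg q_j)^2-\int_X\frac{q}{\bar p}\sum_{j=0}^m q_j(2-h)^{m-j}.
\]
The number $n$ does not occur on the right. This proves the conjecture in
\cite[Remark 2.12]{DEW}.

Section~\ref{sec:proj} treats projective varieties and contains both
theorems. Section~\ref{sec:aff} applies the same splitting to affine
varieties, and Section~\ref{sec:ex} works out curves and hypersurfaces.

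\section{Projective varieties}\label{sec:proj}

\subsection{Notation and background}\label{sec:back}
Varieties are complex and of pure dimension. For a smooth projective
variety $Y$ and a class $\gamma$ in the Chow ring $A^*(Y)$, we write
$(\gamma)_j$ for the part of codimension $j$ and $\int_Y\gamma$ for the
degree of the zero-dimensional part. If $\gamma$ is a class of dimension
$i$ on $X\subset\PP^n$, then $\deg\gamma=\int_Xh^i\gamma$. We let
$V=\CC^{n+1}$, with its standard bilinear form, and use the same letter
for the trivial bundle with fiber $V$. The proof of
Theorem~\ref{thm:main} uses the following textbook facts.

\smallskip
\emph{Chern classes} \cite[\S3.1, \S3.2, B.5.8]{F98}. Let $E$ be a
bundle of rank $r$. If $D$ is a line bundle, then
\begin{equation}\label{eq:twist}
c(D\otimes E)=\sum_{j=0}^r c_j(E)\,(1+c_1(D))^{r-j}.
\end{equation}
Let $\pi\colon\PP(E)\to Y$ be the bundle of lines in $E$, with
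tautological line bundle $M\subset\pi^*E$. Its relative tangent bundle
is $M^\vee\otimes(\pi^*E/M)$, and
\begin{equation}\label{eq:segre}
\pi_*\,c_1(M^\vee)^{r-1+j}=\bigl(c(E)^{-1}\bigr)_j,
\end{equation}
which is zero for $j<0$. In \cite{F98}, equation \eqref{eq:segre} is the
definition of $c(E)$.

\smallskip
\emph{The Grassmannian} \cite[\S14.7, B.5.8]{F98}. Let $G=\Gr(2,n+1)$,
with tautological subbundle $S\subset V$. Then
$T_G=S^\vee\otimes(V/S)$. The Schubert classes are
$\sigma_a=c_a(V/S)$ and
\begin{equation}\label{eq:giambelli}
\sigma_{a,b}=\sigma_a\sigma_b-\sigma_{a+1}\sigma_{b-1}
\qquad(n-1\ge a\ge b\ge0,\ \ \sigma_{-1}=0).
\end{equation}
The classes $\sigma_{n-1-i,i}$ with $0\le i\le(n-1)/2$ are an
orthonormal basis of $A^{n-1}(G)$ for the intersection pairing.

\smallskip
\emph{The double point formula} \cite[Theorem 9.3]{F98}. A morphism
$f\colon Y\to Z$ of smooth projective varieties with $\dim Z=2\dim Y$ has
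double point class
\begin{equation}\label{eq:dp}
\DD(f)=f^*f_*[Y]-\bigl(c(f^*T_Z)/c(T_Y)\bigr)_{\dim Y}\in A_0(Y).
\end{equation}
Here $Y$ may be disconnected, since a pair of different components
$Y',Y''$ contributes $(f^*f_*[Y''])|_{Y'}$ to both sides.

\subsection{The conormal variety}
Let $X\subset\PP^n=\PP(V)$ be smooth of dimension $m<n$. Let
\[
L=\cO_X(-1)\subset\cT\subset V,
\]
where the fiber $\cT_x$ is the cone over the projective tangent space at
$x$. The tangent and normal bundles of $X$ are
\[
T_X=L^\vee\otimes(\cT/L),\qquad N=L^\vee\otimes(V/\cT).
\]
The $j$th polar locus is the set where $m+2-j$ general linear forms on
$V$ become dependent on $\cT_x$. So $p_j=c_j(\cT^\vee)$; see \cite{P78}
or \cite[Example 14.4.15]{F98}. We set $p_j=0$ for $j<0$. The bilinear
form identifies $V/\cT^\perp$ with $\cT^\vee$, and therefore
\begin{equation}\label{eq:chern}
c(\cT^\perp)=1/p,\qquad c(V/\cT)=1/\bar p .
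\end{equation}

The \emph{conormal variety} is the smooth $(n-1)$-dimensional variety
\[
\cC_X=\PP(\cT^\perp)=\{(x,y)\in X\times\PP^n: y\perp\cT_x\}.
\]
Let $\pi\colon\cC_X\to X$ be the projection; we omit $\pi^*$ from the
notation. Let $M\subset\cT^\perp$ be the tautological line bundle and
$\eta=c_1(M^\vee)$. The fibers of $L$ and $M$ at $(x,y)$ are the lines
$x$ and $y$ in $V$. Thus the two hyperplane classes $\alpha,\beta$ of
$\PP^n\times\PP^n$ restrict to $h,\eta$. Since
$N^\vee=L\otimes\cT^\perp$, we can also view $\cC_X$ as $\PP(N^\vee)$,
with tautological line bundle $L\otimes M$. The class
$\xi=c_1(\cO_{\PP(N^\vee)}(1))$ used in \cite{DEW} is therefore
$\xi=h+\eta$.

Our push-forward rule is a form of the classical link between polar
classes and the conormal variety; see \cite{K86,P78}.

\begin{lemma}\label{lem:push}
Let $\Psi(t)=\sum_{i=0}^{n-1}\psi_it^{n-1-i}$ with $\psi_i\in A^i(X)$.
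Then
\[
\int_{\cC_X}\Psi(\eta)=\int_Xp\,\Psi(1).
\]
In particular, $\int_{\cC_X}h^i\eta^{n-1-i}=\deg p_{m-i}$ for
$0\le i\le n-1$.
\end{lemma}

\begin{proof}
The bundle $\cT^\perp$ has rank $n-m$, so \eqref{eq:segre} and
\eqref{eq:chern} give $\pi_*\eta^{n-1-i}=p_{m-i}$. Now use the
projection formula.
\end{proof}

\subsection{Bottleneck degree}

\begin{defn}[\cite{DEW}]
The variety $X$ is in \emph{general position} if $x\ne y$ for all
$(x,y)\in\cC_X$. In that case let
\[
f\colon\cC_X\to G,\qquad (x,y)\mapsto\langle x,y\rangle,
\]
and define the \emph{bottleneck degree} by $\BND(X)=\deg\DD(f)$.
\end{defn}

General position means that $X$ is transverse to the quadric
$\sum x_i^2=0$. It also means that $L$ and $\cT^\perp$ are independent
in every fiber. Their sum is the Euclidean normal bundle of \cite{P15},
and we let $F=V/(L\oplus\cT^\perp)$. This bundle has rank $m$, and
$c(F)=p/(1-h)=q$ by \eqref{eq:chern}. We record the Chern classes of $F$
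and of $V/\cT$ in the polynomials
\[
Q(t)=\sum_{j=0}^m q_j\,t^{m-j},\qquad
R(t)=\sum_{j=0}^{n-m}(1/\bar p)_j\,t^{n-m-j}.
\]

\begin{thm}[Di Rocco, Eklund and Weinstein]\label{thm:main}
Suppose that $X\subset\PP^n$ is smooth of dimension $m<n$ and in general
position. Put $k=\min\{\lfloor\frac{n-1}2\rfloor,m\}$ and
\[
\epsilon_i=\sum_{j=\max\{0,\,m-n+1+i\}}^{m-i}\deg p_j\qquad(0\le i\le k).
\]
Then
\begin{align}
[\cC_X]&=\sum_{i=0}^m\deg(p_{m-i})\,\alpha^{n-i}\beta^{1+i},\label{eq:A}\\
f^*\sigma_{a,b}&=\sum_{i=0}^{a-b}h^{b+i}(\xi-h)^{a-i},\label{eq:B}\\
f_*[\cC_X]&=\sum_{i=0}^k\epsilon_i\,\sigma_{n-1-i,i},\label{eq:C}\\
\deg f^*f_*[\cC_X]&=\sum_{i=0}^k\epsilon_i^2 .\label{eq:D}
\end{align}
Moreover, there is an integer polynomial $B_{m,n}$ in $h,p_1,\dots,p_m$,
depending only on $m$ and $n$, such that
\begin{equation}\label{eq:E}
\BND(X)=\sum_{i=0}^k\epsilon_i^2-\deg B_{m,n}.
\end{equation}
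\end{thm}

\begin{proof}
The coefficient of $\alpha^{n-i}\beta^{1+i}$ in $[\cC_X]$ is
$\int_{\cC_X}h^i\eta^{n-1-i}$, so Lemma~\ref{lem:push} gives
\eqref{eq:A}.

The fiber of $f^*S$ at $(x,y)$ is the sum of the two different lines $x$
and $y$. That is,
\begin{equation}\label{eq:split}
f^*S=L\oplus M .
\end{equation}
Hence $f^*c(V/S)=(1-h)^{-1}(1-\eta)^{-1}$, and $f^*\sigma_a$ equals
$s_a=\sum_{l=0}^ah^l\eta^{a-l}$. Substituting $s_b=\eta s_{b-1}+h^b$ and
$s_{a+1}=\eta s_a+h^{a+1}$ in the pull-back of \eqref{eq:giambelli}, we
get
\[
f^*\sigma_{a,b}=h^bs_a-h^{a+1}s_{b-1}=\sum_{l=b}^ah^l\eta^{a+b-l}.
\]
This is \eqref{eq:B}, because $\eta=\xi-h$.

By orthonormality, the projection formula and Lemma~\ref{lem:push}, the
coefficient of $\sigma_{n-1-i,i}$ in $f_*[\cC_X]$ is
\[
\int_{\cC_X}f^*\sigma_{n-1-i,i}=\sum_{l=i}^{n-1-i}\deg p_{m-l}.
\]
This is $\epsilon_i$ if $i\le m$ and zero otherwise, which proves
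\eqref{eq:C}. Equation \eqref{eq:D} follows, since its left side is
$\int_G(f_*[\cC_X])^2$.

Finally, in the Grothendieck ring of $\cC_X$ we have
\[
f^*T_G=(L^\vee+M^\vee)(V-L-M),\qquad
T_{\cC_X}=L^\vee(\cT-L)+M^\vee(\cT^\perp-M).
\]
The first equality comes from \eqref{eq:split}. The second adds $T_X$ to
the relative tangent bundle of $\pi$. Subtracting,
\[
f^*T_G-T_{\cC_X}=L^\vee(V-\cT)+M^\vee F-L^\vee M .
\]
By \eqref{eq:twist}, the last term of the double point formula
\eqref{eq:dp} is therefore $\Theta(\eta)$, where $t$ is given degree one
and
\begin{equation}\label{eq:theta}
\Theta(t)=\left(\frac{R(1+h)\,Q(1+t)}{1+h-t}\right)_{n-1}.
\end{equation}
Now \eqref{eq:D} and Lemma~\ref{lem:push} give \eqref{eq:E} with
$B_{m,n}=(p\,\Theta(1))_m$. The denominators $\bar p$ and $1+h-t$ have
constant term $1$, so this is an integer polynomial in
$h,p_1,\dots,p_m$ that depends only on $m$ and $n$.
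\end{proof}

\subsection{A closed formula}
Both terms on the right of \eqref{eq:E} depend on $n$. We now show that
the dependence cancels. The one further fact we need is the
self-intersection formula \cite[Corollary 6.3]{F98}: for the inclusion
$\iota\colon X\to\PP^n$ and any $\gamma\in A^*(X)$, one has
$\iota^*\iota_*\gamma=c_{n-m}(N)\gamma$. For $i\ge0$ put
\[
e_i=\int_Xh^iq=\sum_{j=0}^{m-i}\deg p_j ,
\]
so that $e_i=\deg q_{m-i}$ for $i\le m$ and $e_i=0$ for $i>m$.

\begin{thm}\label{thm:closed}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\BND(X)=\sum_{i=0}^me_i^2-\deg B_m,\qquad\text{where}\quad
B_m=\left(\frac{q\,Q(2-h)}{\bar p}\right)_m .
\]
\end{thm}

\begin{proof}
Expand $R(s+h)Q(s+t)=\sum_{i=0}^n\phi_is^{n-i}$, with
$\phi_i\in A^*(X)[t]$ homogeneous of degree $i$. Taking $s=1$, we see
from \eqref{eq:theta} that
$\Theta(t)=\sum_{i=0}^{n-1}\phi_i(t-h)^{n-1-i}$. Taking $s=t-h$ and
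$s=0$ and subtracting, we find
\[
(t-h)\,\Theta(t)=R(t)\,Q(2t-h)-R(h)\,Q(t).
\]
Set $t=1$ and multiply by $q$. We have $(1-h)q=p$, $Q(1)=q$ and
$R(1)=1/\bar p$, and $R(h)=c_{n-m}(N)$ by \eqref{eq:twist}. Hence
\[
p\,\Theta(1)=q\,Q(2-h)/\bar p-c_{n-m}(N)\,q^2 .
\]
The self-intersection formula gives
$c_{n-m}(N)\,q=\iota^*\iota_*q=\sum_{i=0}^ne_ih^{n-i}$. So integration
over $X$ yields
\begin{equation}\label{eq:corr1}
\deg B_{m,n}=\deg B_m-\sum_{i=0}^ne_ie_{n-i}.
\end{equation}
On the other hand, $e_i-e_{n-i}$ equals $\epsilon_i$ for $0\le i\le k$
and vanishes for $k<i\le n/2$. Thus
\begin{equation}\label{eq:corr2}
\sum_{i=0}^k\epsilon_i^2=\frac12\sum_{i=0}^n(e_i-e_{n-i})^2
=\sum_{i=0}^me_i^2-\sum_{i=0}^ne_ie_{n-i}.
\end{equation}
Subtract \eqref{eq:corr1} from \eqref{eq:corr2} and use \eqref{eq:E}.
\end{proof}

The next formulas were obtained with Macaulay2 in
\cite[Corollary 2.11]{DEW} for $n=3,5,7$ respectively, and were checked
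there by computer for $n\le30$.

\begin{coro}\label{cor:low}
For every $n>m$, the formula of Theorem~\ref{thm:closed} holds for
curves, surfaces and threefolds with
\begin{align*}
B_1&=2h+5p_1,\\
B_2&=3h^2+6hp_1+12p_1^2+p_2,\\
B_3&=4h^3+11h^2p_1+4hp_1^2+24p_1^3+2hp_2-12p_1p_2+17p_3 .
\end{align*}
\end{coro}

\begin{proof}
The class $B_m$ is the codimension $m$ part of the product of
\[
p/\bar p=1+2p_1+2p_1^2+2(p_1^3-p_1p_2+p_3)+\cdots
\]
and $Q(2-h)/(1-h)$. For $m=1,2,3$ the second factor is, respectively,
\begin{gather*}
2+(2h+p_1),\qquad 4+(2h+2p_1)+(3h^2+2hp_1+p_2),\\
8+4p_1+(4h^2+2hp_1+2p_2)+(4h^3+3h^2p_1+2hp_2+p_3).
\end{gather*}
Multiplying out gives the three formulas.
\end{proof}

\begin{rem}
The conjecture in \cite[Remark 2.12]{DEW} says that the formula which
their algorithm produces for $n=2m+1$ is valid for all $n>m$. To deduce
it, note that $\cT=L(T_X+1)$ in the Grothendieck ring of $X$. So the
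polar classes depend only on the pair $(X,\cO_X(1))$, and by
Theorem~\ref{thm:closed} the same is true of $\BND(X)$. A linear
inclusion or a general projection embeds $X$ in $\PP^{2m+1}$ with the
same $\cO_X(1)$. By Bertini's theorem, a general change of coordinates
then puts it in general position. Hence any formula for $\BND(X)$ in
terms of $h$ and the $p_j$ that holds in $\PP^{2m+1}$ holds in every
$\PP^n$ with $n>m$. Invariance of $\BND(X)$ under inclusions of
coordinate subspaces was shown in \cite[Proposition 2.7]{DEW}, under an
additional regularity hypothesis.
\end{rem}

\section{The affine case}\label{sec:aff}

Let $X\subset\CC^n$ be smooth of dimension $m$, where $0<m<n$, with
closure $\bar X\subset\PP^n$. Let $W\subset V$ be the hyperplane $x_n=0$,
so that $\PP(W)$ is the hyperplane at infinity, and let
$\nu\colon V\to W$ be the orthogonal projection. Following \cite{DEW},
we say that $X$ is in \emph{general position} if $\bar X$ is smooth and
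transverse to $\PP(W)$, and both $\bar X\subset\PP^n$ and
$\bar X_\infty=\bar X\cap\PP(W)\subset\PP(W)$ are in general position.

Under this assumption, vectors $x$ and $\nu(y)$ are independent whenever
$(x,y)$ represents a point of $\cC_{\bar X}$. Indeed, $\nu(y)=0$ would
give $\cT_x\subset W$, against transversality. If $\nu(y)$ were a
nonzero multiple of $x$, then $x$ would lie in $W$ and be orthogonal to
$\cT_x\cap W$, against the general position of $\bar X_\infty$. So there
is a morphism
\[
g\colon\cC_{\bar X}\to G,\qquad(x,y)\mapsto\langle x,\nu(y)\rangle .
\]
Over $X$ it parametrizes the affine normal lines. The bottleneck degree
of $X$ is defined in \cite{DEW} by discarding the double points at
infinity:
\[
\BND(X)=\deg\DD(g)-\BND(\bar X_\infty).
\]
The first equality below is \cite[Proposition 3.6]{DEW}.

\begin{prop}\label{prop:aff}
If $X\subset\CC^n$ is in general position, then
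\[
\BND(X)=\BND(\bar X)-\BND(\bar X_\infty)=e_0^2-\deg B_m+\deg B_{m-1},
\]
where $e_0$, $B_m$ and $B_{m-1}$ are evaluated at the hyperplane class
and the polar classes of $\bar X$.
\end{prop}

\begin{proof}
The map $(u,v)\mapsto u+\nu(v)$ is an isomorphism $L\oplus M\to g^*S$.
The proof of Theorem~\ref{thm:main} used nothing about $f$ except the
isomorphism class of $f^*S$. Hence $\deg\DD(g)=\BND(\bar X)$, which is
the first equality.

On $\bar X_\infty$, the quotient of $\cT$ by $\cT\cap W$ is the trivial
bundle $V/W$. So the polar classes of $\bar X_\infty$ are the
restrictions of those of $\bar X$, and
$e_i(\bar X_\infty)=e_{i+1}(\bar X)$. The second equality now follows
from Theorem~\ref{thm:closed}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}
Let $X\subset\CC^n$ be a curve of degree $d$ in general position, and
let $\mu=\deg p_1$. Since $B_0=1$, Corollary~\ref{cor:low} and
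Proposition~\ref{prop:aff} give
\[
\BND(X)=(d+\mu)^2-5\mu-d .
\]
For the intersection of a general quadric and a general cubic in
$\CC^3$ we have $d=6$ and $\mu=18$. We obtain $480$, the number found in
\cite[Example 4.1]{DEW}.
\end{ex}

\begin{ex}
Let $X\subset\CC^n$, $n\ge2$, be a hypersurface of degree $d\ge3$ in
general position, and put $\delta=d-1$. Here
$V/\cT=\cO_{\bar X}(\delta)$, so
\[
\frac1{\bar p}=1+\delta h,\qquad q=\frac1{(1-h)(1-\delta h)},\qquad
Q(2-h)=\frac{(2-h)^{m+2}}{(2-2h)(2-dh)} ,
\]
as power series in $h$ up to degree $m=n-1$. It follows that
$e_0=d(\delta^n-1)/(d-2)$, and that $\deg B_m-\deg B_{m-1}$ is $d$ times
the residue at $z=0$ of
\[
\frac{(1+\delta z)(2-z)^n}{z^n(1-z)(1-\delta z)(2-dz)} .
\]
This function is $O(z^{-2})$ at infinity. Its other poles are $1$,
$1/\delta$ and $2/d$, with residues
\[
-\frac{d}{(d-2)^2},\qquad-\frac{2\delta(2d-3)^n}{(d-2)^2},\qquad
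\frac{(3d-2)\delta^n}{(d-2)^2}.
\]
The four residues add up to zero, so Proposition~\ref{prop:aff} gives
\[
\BND(X)=\frac{d}{(d-2)^2}\Bigl(d(d-1)^{2n}+(d-2)(d-1)^n-2(d-1)(2d-3)^n\Bigr).
\]
For $n=2$ this is $d^4-5d^2+4d$, and for $n=3$ it is
$d^6-2d^5+3d^4-15d^3+26d^2-13d$. These agree with
\cite[Examples 3.7 and 4.2]{DEW}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{A19}
E.~Aamari, J.~Kim, F.~Chazal, B.~Michel, A.~Rinaldo, and L.~Wasserman.
\newblock Estimating the reach of a manifold.
\newblock {\em Electron. J. Stat.}, 13(1):1359--1399, 2019.

\bibitem{AH}
P.~Aluffi and C.~Harris.
\newblock The Euclidean distance degree of smooth complex projective varieties.
\newblock {\em Algebra Number Theory}, 12, 2018. arXiv:1708.00024.

\bibitem{CT}
F.~Catanese and C.~Trifogli.
\newblock Focal loci of algebraic varieties I.
\newblock {\em Comm. Algebra}, 28, 2000. arXiv:math/0005096.

\bibitem{DEG}
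S.~Di~Rocco, D.~Eklund, and O.~G\"afvert.
\newblock Sampling and homology via bottlenecks.
\newblock {\em Math. Comp.}, 91:2969--2995, 2022.

\bibitem{DEW}
S.~Di~Rocco, D.~Eklund, and M.~Weinstein.
\newblock The bottleneck degree of algebraic varieties.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 4(1), 2020.
Statements are numbered as in arXiv:1904.04502.

\bibitem{DHOST}
J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels, and R.~Thomas.
\newblock The Euclidean distance degree of an algebraic variety.
\newblock {\em Found. Comput. Math.}, 16(1):99--149, 2016.

\bibitem{E18}
D.~Eklund.
\newblock The numerical algebraic geometry of bottlenecks.
\newblock arXiv:1804.01015, 2018.

\bibitem{F98}
W.~Fulton.
\newblock {\em Intersection Theory}.
\newblock Springer, second edition, 1998.

\bibitem{J78}
K.~W. Johnson.
\newblock Immersion and embedding of projective varieties.
\newblock {\em Acta Math.}, 140:49--74, 1978.

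\bibitem{JP}
A.~Josse and F.~P\`ene.
\newblock Normal class and normal lines of algebraic hypersurfaces.
\newblock arXiv:1402.7266, 2014.

\bibitem{K86}
S.~L. Kleiman.
\newblock Tangency and duality.
\newblock In {\em Proceedings of the 1984 Vancouver Conference in
Algebraic Geometry}, CMS Conf. Proc. 6, pages 163--225. Amer. Math.
Soc., 1986.

\bibitem{P78}
R.~Piene.
\newblock Polar classes of singular varieties.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 11:247--276, 1978.

\bibitem{P15}
R.~Piene.
\newblock Polar varieties revisited.
\newblock In {\em Computer Algebra and Polynomials}, Lecture Notes in
Comput. Sci. 8942, pages 139--150. Springer, 2015.

\end{thebibliography}

\end{document}
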